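\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[english]{babel}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand\dem{\noindent\textbf{Proof: }}
\newcommand\Def{\noindent\textbf{Definition: }}
\newcommand\rem{\noindent\textbf{Remark: }}
\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\C{\mathbb{C}}
\newcommand\T{\mathbb{T}}

\title{A short proof of the reducibility theorem for quasiperiodic cocycles in linear Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

Abstract: By a theorem of Chavaudret, a continuous or discrete quasiperiodic cocycle which takes its values in $G$ and can be reduced in $GL(n,\C)$ can also be reduced in $G$: on the double torus when $G$ is $GL(n,\R)$, $SL(n,\R)$, $Sp(n,\R)$ or $O(n)$, and on the torus itself when $G=U(n)$. We give a short proof. Multiplying any complex conjugation by an explicit trigonometric polynomial yields a conjugation which no longer depends on the one we started from, and which therefore has the symmetries of the cocycle.

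\section*{Introduction}

\noindent Let $G$ be a closed subgroup of $GL(n,\C)$, with Lie algebra $\mathcal{G}$. Functions on $\T^d=\R^d/\Z^d$ and on $N\T^d=\R^d/(N\Z)^d$ are regarded as periodic functions on $\R^d$. We consider maps $(t,\theta)\mapsto X^t(\theta)\in G$, with $\theta\in\T^d$, such that
$$X^{t+s}(\theta)=X^t(\theta+s\omega)X^s(\theta),$$
in either of two settings. For a \emph{continuous cocycle}, $t$ runs over $\R$, the vector $\omega\in\R^d$ is rationally independent, and $X$ is the fundamental solution of $\frac{d}{dt}X^t(\theta)=F(\theta+t\omega)X^t(\theta)$ for some continuous $F:\T^d\to\mathcal{G}$. For a \emph{discrete cocycle}, $t$ runs over $\Z$ and $(\omega,1)$ is rationally independent.

A \emph{constant} cocycle has the form $C^t=e^{tB}$ in continuous time and $C^t=A^t$ in discrete time. We call $B$, respectively $A$, its \emph{generator}. It is $G$-valued exactly when $B\in\mathcal{G}$, respectively $A\in G$.

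\bigskip
\Def The cocycle $X$ is \emph{$G$-reducible modulo $N$} if there are a continuous map $Z:N\T^d\to G$ and a $G$-valued constant cocycle $C$ such that, for all $t$ and $\theta$,
\begin{equation}\label{red}
X^t(\theta)=Z(\theta+t\omega)^{-1}C^tZ(\theta).
\end{equation}
The words ``modulo $N$'' are omitted when $N=1$.

\bigskip
\noindent The following two statements are Theorems 1, 2 and 3 of Chavaudret's paper \cite{C1}.

\begin{thm}\label{real}
A real cocycle, continuous or discrete, which is $GL(n,\C)$-reducible is $GL(n,\R)$-reducible modulo $2$.
\end{thm}

\begin{thm}\label{groups}
Let $X$ be a continuous or discrete cocycle which is $G$-valued and $GL(n,\C)$-reducible. If $G$ is $SL(n,\R)$, $Sp(n,\R)$ (with $n$ even) or $O(n)$, then $X$ is $G$-reducible modulo $2$. If $G=U(n)$, then $X$ is $G$-reducible.
\end{thm}

These theorems carry reducibility results obtained in $GL(n,\C)$, such as that of He and You \cite{HY}, over to the groups above. For compact groups they complement the work of Krikorian \cite{Kr}.

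The proof in \cite{C1} builds real invariant subbundles out of complex Jordan subbundles, and then studies Gram matrices entry by entry. Chatal, Chavaudret and Eliasson \cite[Section 2]{CCE} gave a shorter proof of Theorem \ref{real}, written for smooth cocycles in continuous time. They put $B$ in Jordan form, analyse the chains and loops of resonances between the spectra of $B$ and $\bar B$, and show that a modified $B$ has the Jordan structure of a real matrix. They then make the conjugation real by passing to $Re\,Z+\lambda\,Im\,Z$. The other groups are not treated there.

The proof below needs no subbundles, Jordan bases or classification of resonances, and it handles discrete and continuous time together. It relies only on the decomposition into generalized eigenspaces, the uniqueness of Fourier coefficients and, for $SL(n,\R)$, the density of the orbits of the translation.

Two of its ingredients are borrowed. Shifting eigenvalues by a map $\sum_L e^{2i\pi\langle m_L,\theta\rangle}P_L$, with projections $P_L$ and $m_L\in\frac12\Z^d$, is the usual way of removing resonances; see Eliasson \cite{E}, and Chavaudret \cite[Section 2.1.2]{C2}, where the reality condition $m_{\bar L}=-m_L$ appears. The Fourier expansion of a conjugation between constant cocycles is used in \cite{C1} and \cite[Section 2]{CCE}. What we add is a choice of the shifts that makes the resulting conjugation \emph{unique} (Proposition \ref{unique}).

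\bigskip
The same construction gives a condition under which the period is preserved. It contains Proposition 1 of \cite{C1}.

\begin{prop}\label{nodoubling}
Let $G$ be $GL(n,\R)$, $SL(n,\R)$, $Sp(n,\R)$ or $O(n)$, and let $X$ be $G$-valued and $GL(n,\C)$-reducible to $C$. Suppose that, for every $m\in\Z^d\setminus2\Z^d$, the generator of $C$ has no eigenvalue on the line $\R+i\pi\langle m,\omega\rangle$ (continuous time), respectively $\R\, e^{i\pi\langle m,\omega\rangle}$ (discrete time). Then $X$ is $G$-reducible.
\end{prop}

\rem The new conjugation is always the given one multiplied on the left by a trigonometric polynomial. Hence all the statements also hold for reducibility in class $\mathcal{C}^r$, $\mathcal{C}^\infty$ or analytic.

\bigskip
\textbf{Sketch of the proof}

\bigskip
We attach to each constant cocycle $C$ a trigonometric polynomial $H_C$, in such a way that $W=H_CZ$ is the same for all pairs $(Z,C)$ satisfying (\ref{red}) and $Z(0)=Id$. If $X$ is real, then $(\bar Z,\bar C)$ is one of these pairs, and comparing it with $(Z,C)$ gives $\bar W=W$. Invariant forms are treated in the same way. The factor $2$ comes from taking the odd part of a $\Z^d$-valued function, a step which is not needed for $U(n)$.

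\bigskip
\noindent\textbf{Notations}

\bigskip
We write $M^*$ for the conjugate transpose of $M$, $J$ for the matrix of the standard symplectic form, and $\hat Y(k)$ for the Fourier coefficients of a function $Y$ on $\T^d$. Set $\Omega=\R$ in continuous time and $\Omega=\R/\Z$ in discrete time. In both cases, rational independence means that
\begin{equation}\label{inj}
k\mapsto\langle k,\omega\rangle\quad\text{is injective from $\Z^d$ to $\Omega$.}
\end{equation}

The \emph{phase} of an eigenvalue $\lambda$ of a generator is the element of $\Omega$ given by $\frac1{2\pi}Im\,\lambda$ in continuous time and by $\frac1{2\pi}\arg\lambda$ in discrete time. For a constant cocycle $C$, let $V_\beta(C)$ be the sum of the generalized eigenspaces of its generator whose eigenvalues have phase $\beta$. Then $\C^n=\bigoplus_{\beta\in\Omega} V_\beta(C)$, and we denote the corresponding projections by $P_\beta(C)$. They commute with $C^t$, and only finitely many of them are nonzero.

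\section{$GL(n,\R)$-reducibility}

\subsection{Preliminary lemmas}

\Def A \emph{weight} is a map $f:\Omega\to\R^d$, not assumed continuous, such that
\begin{equation}\label{weight}
f(\beta+\langle k,\omega\rangle)=f(\beta)+k\qquad\text{for all }\beta\in\Omega,\ k\in\Z^d.
\end{equation}

\begin{lem}\label{weights}
There exist a weight with values in $\Z^d$ and an odd weight with values in $\frac12\Z^d$.
\end{lem}

\dem Pick a representative $r$ in each coset of $\langle\Z^d,\omega\rangle$ in $\Omega$ and set $g(r+\langle k,\omega\rangle)=k$. By (\ref{inj}), this defines a $\Z^d$-valued weight. Its odd part $f(\beta)=\frac12\big(g(\beta)-g(-\beta)\big)$ again satisfies (\ref{weight}). $\Box$

\begin{lem}\label{shift}
Let $C,D$ be constant cocycles, $\gamma\in\Omega$, and $M$ a matrix such that $D^tM=e^{2i\pi t\gamma}MC^t$ for all $t$. Then $MV_\beta(C)\subset V_{\beta+\gamma}(D)$ for all $\beta$.
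\end{lem}

\dem Let $S$ be the generator of $t\mapsto e^{2i\pi t\gamma}C^t$, and $T$ that of $D$. Differentiating at $t=0$, or taking $t=1$ in discrete time, we get $TM=MS$. So $M$ sends $\ker(S-\lambda)^n$ into $\ker(T-\lambda)^n$ for every $\lambda$. Finally, $S$ has the same generalized eigenspaces as the generator of $C$, with all phases increased by $\gamma$. $\Box$

\subsection{A distinguished conjugation}

Fix a weight $f$. For a constant cocycle $C$ and $\theta\in\R^d$, let
\begin{equation}\label{H}
H_C(\theta)=\sum_\beta e^{-2i\pi\langle f(\beta),\theta\rangle}P_\beta(C).
\end{equation}
The map $H_C$ is a homomorphism from $\R^d$ to $GL(n,\C)$ whose values commute with $C^t$. It is defined on $N\T^d$ as soon as $f$ maps the phases of $C$ into $\frac1N\Z^d$.

\bigskip
\Def A \emph{normalized reduction} of $X$ is a pair $(Z,C)$ satisfying (\ref{red}), with $Z:\T^d\to GL(n,\C)$ continuous and $Z(0)=Id$.

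\bigskip
Every $GL(n,\C)$-reducible cocycle has one: replace $Z$ by $Z(0)^{-1}Z$ and $C$ by $Z(0)^{-1}CZ(0)$. Given a normalized reduction, put
$$W=H_CZ,\qquad E^t=H_C(t\omega)C^t.$$
By the properties of $H_C$, the cocycle $E$ is constant and
\begin{equation}\label{WE}
X^t(\theta)=W(\theta+t\omega)^{-1}E^tW(\theta),\qquad W(0)=Id.
\end{equation}
In particular $E^t=W(t\omega)X^t(0)$, so $E$ is $G$-valued whenever $X$ and $W$ are. \emph{It therefore suffices, in each case, to show that $W$ takes its values in $G$.}

\begin{prop}\label{unique}
If $(Z,C)$ and $(Z',D)$ are normalized reductions of the same cocycle, then $H_CZ=H_DZ'$.
\end{prop}

\dem The function $Y=Z'Z^{-1}$ is continuous on $\T^d$, and (\ref{red}) gives $D^tY(\theta)=Y(\theta+t\omega)C^t$. Taking Fourier coefficients,
$$D^t\hat Y(k)=e^{2i\pi t\langle k,\omega\rangle}\hat Y(k)C^t .$$
By Lemma \ref{shift}, $\hat Y(k)$ sends $V_\beta(C)$ into $V_{\beta+\langle k,\omega\rangle}(D)$. Thus $\hat Y(k)=0$ unless $\langle k,\omega\rangle$ is the difference of a phase of $D$ and a phase of $C$. By (\ref{inj}) this leaves finitely many $k$, so $Y$ is a trigonometric polynomial.

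By (\ref{weight}), $H_D(\theta)$ acts on $V_{\beta+\langle k,\omega\rangle}(D)$ as the scalar $e^{-2i\pi\langle f(\beta)+k,\theta\rangle}$, while $H_C(\theta)$ acts on $V_\beta(C)$ as $e^{-2i\pi\langle f(\beta),\theta\rangle}$. Hence
$$H_D(\theta)\,\hat Y(k)\,e^{2i\pi\langle k,\theta\rangle}=\hat Y(k)\,H_C(\theta),$$
since the two sides agree on every $V_\beta(C)$. Summing over $k$, we obtain $H_D(\theta)Y(\theta)=Y(0)H_C(\theta)$. As $Y(0)=Id$, this is the assertion. $\Box$

\begin{cor}\label{sym}
Let $\sigma$ be a continuous automorphism of $GL(n,\C)$ such that $\sigma(X)=X$ and $\sigma(H_C)=H_{\sigma(C)}$. Then $\sigma(W)=W$.
\end{cor}

\dem Applying $\sigma$ to (\ref{red}) shows that $(\sigma(Z),\sigma(C))$ is a normalized reduction of $X$. So $\sigma(W)=H_{\sigma(C)}\sigma(Z)=H_CZ=W$. $\Box$

\subsection{Main result}

Let $X$ be real, and take for $f$ an odd weight with values in $\frac12\Z^d$, so that $W$ is continuous on $2\T^d$. Complex conjugation changes the sign of the phases: $\overline{P_\beta(C)}=P_{-\beta}(\bar C)$. Since $f$ is odd,
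$$\overline{H_C(\theta)}=\sum_\beta e^{-2i\pi\langle f(-\beta),\theta\rangle}P_{-\beta}(\bar C)=H_{\bar C}(\theta).$$
By Corollary \ref{sym} with $\sigma(M)=\bar M$, the map $W$ is real. This proves Theorem~\ref{real}. $\Box$

\section{Reducibility in other Lie groups}

For the real groups we keep the odd weight just used, so that $W$ is real and continuous on $2\T^d$.

\subsection{The special linear group}

Suppose that $X$ is $SL(n,\R)$-valued. The real function $\det W$ never vanishes and equals $1$ at the origin, so $u=\log\det W$ is well defined and continuous on $2\T^d$. By (\ref{WE}),
$$u(\theta+t\omega)-u(\theta)=\log\det E^t .$$
Averaging over $\theta\in2\T^d$ shows that the right-hand side is zero. Hence $u$ vanishes at the points $t\omega$, which are dense in $2\T^d$, and $\det W=1$. This is Theorem \ref{groups} for $SL(n,\R)$. $\Box$

\subsection{Symplectic, orthogonal and unitary groups}

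\begin{prop}\label{form}
Let $Q\in GL(n,\C)$. If $X^*QX=Q$, then $W^*QW=Q$, whichever weight is used.
\end{prop}

\dem The equation $M^*QM=Q$ says that $M$ is fixed by the automorphism $\sigma(M)=Q^{-1}(M^*)^{-1}Q$. The generator of $\sigma(C)$ is $-Q^{-1}B^*Q$ in continuous time and $Q^{-1}(A^*)^{-1}Q$ in discrete time. An eigenvalue $\lambda$ is thus replaced by $-\bar\lambda$, respectively $1/\bar\lambda$, which has the same phase. Consequently $P_\beta(\sigma(C))=Q^{-1}P_\beta(C)^*Q$, and
$$\sigma(H_C(\theta))=Q^{-1}H_C(-\theta)^*Q=\sum_\beta e^{-2i\pi\langle f(\beta),\theta\rangle}Q^{-1}P_\beta(C)^*Q=H_{\sigma(C)}(\theta).$$
Corollary \ref{sym} now applies. $\Box$

\bigskip
For $G=Sp(n,\R)$ take $Q=J$, and for $G=O(n)$ take $Q=Id$. The real map $W$ then sends $2\T^d$ into $G$. For $G=U(n)$, take $Q=Id$ and use the $\Z^d$-valued weight of Lemma \ref{weights}. Then $W$ sends $\T^d$ into $U(n)$. The proof of Theorem \ref{groups} is complete. $\Box$

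\section{Applications}

\subsection{Reducibility without period doubling}

We prove Proposition \ref{nodoubling}. In the proof of Lemma \ref{weights}, choose opposite representatives for the cosets $c$ and $-c$ whenever these are distinct. On such cosets $g$ is already odd, so $f=g$ takes its values in $\Z^d$.

If a phase $\beta$ of $C$ lies in a coset with $c=-c$, then $\beta=-\beta+\langle m,\omega\rangle$ in $\Omega$ for some $m\in\Z^d$. Applying the odd weight $f$ gives $f(\beta)=m/2$. The assumption on the eigenvalues says precisely that $m\in2\Z^d$.

So $f$ maps every phase of $C$ into $\Z^d$, and $W$ is defined on $\T^d$. It is $G$-valued by Sections 1 and 2. $\Box$

\subsection{Further groups}

Since $Q$ is arbitrary in Proposition \ref{form}, Theorem \ref{groups} also holds for $U(p,q)$, modulo $1$, and for $O(p,q)$ and $SO(p,q)$, modulo $2$.

It holds modulo $1$ for $SU(n)$ as well, a case stated in \cite[Section 3.1]{C1} for discrete cocycles admitting a continuous logarithm. Indeed, let $W:\T^d\to U(n)$ be as in Section 2.2. Since $\det W(\theta+t\omega)=\det E^t\,\det W(\theta)$, it follows from (\ref{inj}) that $\det W$ has a single Fourier mode, so $\det W(\theta)=e^{2i\pi\langle k,\theta\rangle}$ for some $k\in\Z^d$. Let $v$ be a common eigenvector of the unitary matrices $E^t$. Let $K(\theta)$ multiply $v$ by $e^{-2i\pi\langle k,\theta\rangle}$ and act as the identity on $v^\perp$. Then $K(\theta)$ commutes with $E^t$, and the $SU(n)$-valued map $KW$ reduces $X$ to the constant cocycle $K(t\omega)E^t$.

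\begin{thebibliography}{9}

\bibitem{CCE} M. Chatal, C. Chavaudret, L. H. Eliasson, \emph{Real almost reducibility of differentiable real quasi-periodic cocycles}, arXiv:2411.07673 (2024).

\bibitem{C1} C. Chavaudret, \emph{Reducibility of quasiperiodic cocycles in linear Lie groups}, arXiv:0810.0651 (2008).

\bibitem{C2} C. Chavaudret, \emph{Strong almost reducibility for analytic and Gevrey quasi-periodic cocycles}, Bull. Soc. Math. France 141 (2013), 47--106; arXiv:0912.4814.

\bibitem{E} L. H. Eliasson, \emph{Almost reducibility of linear quasi-periodic systems}, in: Smooth ergodic theory and its applications, Proc. Sympos. Pure Math. 69, Amer. Math. Soc. (2001), 679--705.

\bibitem{HY} H. He, J. You, \emph{Full measure reducibility for generic one-parameter family of quasi-periodic linear systems}, J. Dynam. Differential Equations 20 (2008), 831--866.

\bibitem{Kr} R. Krikorian, \emph{R\'eductibilit\'e presque partout des flots fibr\'es quasi-p\'eriodiques \`a valeurs dans des groupes compacts}, Ann. Sci. \'Ecole Norm. Sup. 32 (1999), 187--240.

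\end{thebibliography}

\end{document}
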